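\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{introA}{Theorem \ref{thm_hole}}
\newtheorem*{introB}{Theorem \ref{thm_random}}
\newtheorem*{introC}{Theorem \ref{thm_wp}}
\newtheorem*{introD}{Theorem \ref{thm_cover}}
\numberwithin{equation}{section}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Nb}{\mathcal N}
\newcommand{\HH}{\mathbb H^2}

\begin{document}

\title{Distance to the filling-systole subspace in moduli space of large genus}
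\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_g\subset\M_g$ be the set of hyperbolic surfaces whose systoles fill. We first show that the surfaces in $X_g$ with systole at most $\ell$ are covered by $C^gg^{2g-cg/\ell}$ Teichm\"uller balls of a fixed radius. From this count we obtain a thick surface at Teichm\"uller distance at least $c\sqrt{\log g}$ from $X_g$, and we prove that most points of $\M_g$ are at Teichm\"uller distance at least $(\frac12-o(1))\log\log g$ from $X_g$. In the last part we prove that most points are at Weil-Petersson distance at least $c\,g^{1/3}/\sqrt{\log g}$ from $X_g$. The previous lower bounds, due to Gao, were $(\frac14-o(1))\log\log g$ in the first two cases and of order $\sqrt{\log g}$ in the third.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
Let $\M_g$ be the moduli space of closed oriented hyperbolic surfaces of genus $g\ge2$. The shortest closed geodesics of $S\in\M_g$ are its \emph{systoles}, and their length is $\sys(S)$. They \emph{fill} if every component of their complement is a disk. The surfaces with filling systoles form a set $X_g$, which Thurston proposed as a spine of $\M_g$ (see \cite{APP16}). It contains all critical points of the systole function \cite[Corollary 20]{Sch}. Much recent work on $X_g$ concerns its dimension and the number of systoles needed to fill \cite{FB,Mat}. We are concerned with its position in $\M_g$.

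Write $d_\T$ and $d_{wp}$ for the Teichm\"uller and Weil-Petersson distances, $P_{WP}$ for the Weil-Petersson probability measure, and $\M_g^{\ge\varepsilon}$ for the thick part $\{\sys\ge\varepsilon\}$.

\begin{question}\label{ques}
How far from $X_g$ is a typical point of $\M_g$, and how far from $X_g$ can a point of the thick part be?
\end{question}

Anderson, Parlier and Pettet \cite{APP16} treated a relative version, inside the set of surfaces with a bounded pants decomposition and for the path metric of that set. For $\M_g$ itself, the best results we know are those of Gao \cite{Gao}. There is a thick surface at Teichm\"uller distance at least $\frac14\log(\log g-\log12)$ from $X_g$, and with probability tending to $1$,
\[
d_\T(S,X_g)\ge\kappa\log\log g,\qquad d_{wp}(S,X_g)\ge0.6521\big(\sqrt{\log g}-\sqrt{7\log\log g}\big).
\]
Here $\kappa=\frac15$ in Gao's statement, and the proof allows any $\kappa<\frac14$.

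\subsection{Results and perspectives}
We improve all three bounds. For the thick part the improvement is exponential.

\begin{introA}
There are $\varepsilon_0,a>0$ such that for every large $g$ there is a surface $S_g\in\M_g^{\ge\varepsilon_0}$ with
\[
d_\T(S_g,X_g)\ge a\sqrt{\log g}.
\]
\end{introA}

For a random surface we double the leading coefficient.

\begin{introB}
For every function $\omega(g)\to\infty$,
\[
P_{WP}\Big(S\ \Big|\ d_\T(S,X_g)<\tfrac12\log\log g-\tfrac12\log\log\log g-\omega(g)\Big)\to0
\]
as $g\to\infty$.
\end{introB}

In the Weil-Petersson metric the distance grows like a power of the genus.

\begin{introC}
There is $a>0$ such that
\[
P_{WP}\Big(S\ \Big|\ d_{wp}(S,X_g)<a\,\frac{g^{1/3}}{\sqrt{\log g}}\Big)\to0
\]
as $g\to\infty$.
\end{introC}

The same lower bounds hold for the distance to the critical points of the systole function, since these lie in $X_g$.

Fletcher, Kahn and Markovic \cite{FKM} showed that the number of Teichm\"uller balls of a fixed radius needed to cover the thick part is $g^{2g}$, up to a factor exponential in $g$. Our first two theorems come from a smaller count for $X_g^{\le\ell}=\{S\in X_g\mid\sys(S)\le\ell\}$.

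\begin{introD}
There are $c,C,R_0>0$ such that for all $g\ge2$ and $\ell\ge1$, the set $X_g^{\le\ell}$ is covered by at most $C^gg^{2g-cg/\ell}$ Teichm\"uller balls of radius $R_0$.
\end{introD}

\begin{remark}
We do not prove that these bounds are sharp. The only upper bounds we know come from diameters. The thick part has Teichm\"uller diameter of order $\log g$ \cite{RT}, and $\M_g$ has Weil-Petersson diameter of order $\sqrt g\log g$ \cite{CP,Wu26}. So the Hausdorff distance between $\M_g^{\ge\varepsilon_0}$ and $X_g$ lies between constant multiples of $\sqrt{\log g}$ and $\log g$, and the typical Weil-Petersson distance to $X_g$ lies between $g^{1/3-o(1)}$ and $g^{1/2+o(1)}$.
\end{remark}

\subsection{Methods}
Like Gao, we distinguish the points of $X_g$ by the size of their systole. Those with large systole are far from $S$ because some short curve of $S$ has to be stretched. For those with small systole, Gao finds one long curve that has to be shrunk. We use instead that very many curves have to be short at the same time.

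A triangulated surface of genus $g$ is determined, up to $C^g$ choices, by $2g$ gluings of edges, each with about $g$ possible outcomes. This is the count of Kahn and Markovic \cite{KM} used in \cite{FKM}. If systoles of length $\ell$ fill, we show that $cg/\ell$ of these gluings can be recovered by walking around systoles. The difficulty is that systoles cross each other and need not be independent in homology. It is resolved by Lemma \ref{lem_small}.

A Teichm\"uller ball of radius $R$ has volume at most $e^{CRg}$, by the Bers embedding argument of \cite{FKM}. Hence most surfaces are at distance at least about $(\log g)/\ell$ from $X_g^{\le\ell}$. Comparisons of this kind between a count and a total volume appear in \cite{GPY,FKM,APP16,Wu26}. Within distance $R$ of a random surface the systole is at most about $e^{2R}$, which gives Theorem \ref{thm_random}. Within distance $R$ of a surface with a suitable bottleneck it is at most about $R$, which gives Theorem \ref{thm_hole}.

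For Theorem \ref{thm_wp} we follow a Weil-Petersson geodesic by a horizontal path of metrics, as in \cite{Wu22,Gao}. Those papers control the injectivity radius at one point. We control all points at once: a path of length $d$ distorts the surface appreciably on only about $d^2$ unit balls. These balls must meet all of a large family of short geodesics of $S$. They must also meet almost all systoles of the final surface. Both cannot happen unless $d$ is large.

\subsection{Organization}
Section \ref{sec_pre} collects background. Theorem \ref{thm_cover} is proved in Section \ref{sec_count}. We deduce Theorem \ref{thm_hole} in Section \ref{sec_hole} and Theorem \ref{thm_random} in Section \ref{sec_random}. Section \ref{sec_wp} proves Theorem \ref{thm_wp} and is independent of Sections \ref{sec_count}--\ref{sec_random}.

\section{Preliminaries}\label{sec_pre}

The letters $c$ and $C$ denote positive constants, independent of $g$ and of the surface, which may change from line to line. The closed $r$-neighborhood of a set $E$ is $\Nb_r(E)$.

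\subsection{Teichm\"uller space}
On the Teichm\"uller space $\T_g$ we normalize $d_\T=\frac12\log K$, where $K$ is the least dilatation. Wolpert's inequality \cite{Wol79} states that for every closed curve $\alpha$,
\begin{equation}\label{for_wolpert}
l_\alpha(S')\le e^{2d_\T(S,S')}\,l_\alpha(S).
\end{equation}

The Bers embedding based at $S$ identifies $\T_g$ with a domain in a complex normed space of dimension $3g-3$. It sends $S$ to $0$, and its image lies between the open balls of radii $2$ and $6$ about $0$ \cite{IT}. The Teichm\"uller norm $\|\cdot\|_\T$ on tangent vectors is the Kobayashi norm \cite{Roy}. The Weil-Petersson norm is the least $L^2$ norm of a representing Beltrami differential, so \cite{Lin}
\begin{equation}\label{for_linch}
\|v\|_{wp}\le C\sqrt g\,\|v\|_\T .
\end{equation}

\subsection{Filling systoles}
The following facts are standard. The isoperimetric argument in (3) is that of \cite{APP11}, applied to neighborhoods.

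\begin{lemma}\label{lem_sys}
Let $S\in X_g$, let $s=\sys(S)$, and let $\Gamma$ be the union of the systoles.
\begin{enumerate}
\item Every systole is simple and crosses some other systole exactly once, and $2\arcsinh1<s\le2\log(4g)$.
\item Two distinct lifts to $\HH$ of the same systole are at distance at least $s/2$.
\item $\Area(\Nb_1(\Gamma))\ge\frac12\Area(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Systoles are simple and two of them meet at most once. Since they fill, each meets another. The bounds on $s$ follow from the collar lemma and from the area of an embedded disk of radius $s/2$; see \cite{Bus}.

(2) An arc joining the two lifts projects to an arc with both ends on the systole. Closing it up by the shorter arc of the systole gives an essential loop. So its length is at least $s-s/2$.

(3) A component of $S\setminus\Gamma$ is a convex polygon. Let $A(t)$ be the area of the set of its points at distance more than $t$ from its boundary. A bounded domain in $\HH$ has perimeter at least its area, so $-A'(t)\ge A(t)$. Hence $A(1)\le A(0)/e$.
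\end{proof}

\subsection{Weil-Petersson volumes}
Let $V_{h,n}(x)$ be the volume of the moduli space of genus $h$ surfaces with $n$ geodesic boundary curves of lengths $x=(x_1,\dots,x_n)$. Put $V_{h,n}=V_{h,n}(0)$ and $V_g=V_{g,0}$.

Let $\boldsymbol\gamma$ be an ordered $k$-tuple of disjoint, non-isotopic essential simple closed curves. Mirzakhani's integration formula \cite{Mir07} (see \cite[Theorem 2.2]{MP}) is
\begin{equation}\label{for_mirz}
\int_{\M_g}\sum_{\boldsymbol\alpha}F(l_{\boldsymbol\alpha}(S))\,dS
=C_{\boldsymbol\gamma}\int_{\mathbb R_+^k}F(x)\,V(\boldsymbol\gamma,x)\,x_1\cdots x_k\,dx .
\end{equation}
The sum is over the mapping class group orbit of $\boldsymbol\gamma$, and $V(\boldsymbol\gamma,x)$ is the product of the volumes of the complementary pieces. The constant $C_{\boldsymbol\gamma}$ is at most $1$. It is bounded below when $k=1$, and it equals $2^{-k}$ when the complement is connected and $g$ is large.

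We only need $n\le4$. Then, by \cite{MP,NWX},
\begin{equation}\label{for_sinh}
1-C\,\frac{\sum x_i^2}{h}\ \le\ \frac{V_{h,n}(x)}{V_{h,n}}\prod_{i=1}^n\frac{x_i/2}{\sinh(x_i/2)}\ \le\ 1,
\end{equation}
where the lower bound is for $h\ge1$. Also $V_{h,n}\le V_{h,n}(x)\le e^{\sum x_i/2}V_{h,n}$ \cite{Mir13}.

Mirzakhani and Zograf \cite{MZ} proved that, for a universal $\kappa_0>0$ and fixed $n$,
\[
V_{h,n}=\kappa_0\,\frac{(2h-3+n)!\,(4\pi^2)^{2h-3+n}}{\sqrt h}\,\big(1+O(1/h)\big).
\]
So $V_{g-1,2}/V_g\to1$ and $V_{g-2,4}/V_g\to1$. Put $W_k=(k-1)!\,(4\pi^2)^k/\sqrt k$. For $n\le4$ and $k\ge2$ we get
\begin{equation}\label{for_W}
c\le\frac{V_{h,n}}{W_{2h-2+n}}\le C,\qquad W_{k-1}+\sum_{j=1}^{k-1}W_jW_{k-j}\le\frac{C\,W_k}{k}.
\end{equation}
The second bound holds because the sums $\sum_j\binom{k-2}{j-1}^{-1}$ are bounded. In particular $V_g\ge C^{-g}g^{2g}$.

\section{Counting surfaces in $X_g$}\label{sec_count}

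In Sections \ref{sub_graph}--\ref{sub_cover}, $S$ is a surface in $X_g$, $s=\sys(S)$, and $\Gamma$ is the union of the systoles.

\subsection{The graph of a surface}\label{sub_graph}
Choose a maximal $\frac1{100}$-separated subset of $S\setminus\Gamma$. Every point of $S$ is within $\frac1{100}$ of this set. Take its Delaunay decomposition and cut the cells into triangles by diagonals. This gives a geodesic triangulation $\tau$ whose triangles have sides at least $\frac1{100}$ and circumradius at most $\frac1{100}$. Such triangles form a compact family of nondegenerate triangles. So their areas are bounded below, and their angles are at most $\pi-\alpha_0$ for a universal $\alpha_0>0$.

Let $G$ be the dual cubic graph. We draw each edge as two geodesic segments, joining interior points of two adjacent triangles to the midpoint of their common side. Each edge has length at most $\frac1{25}$. The orientation of $S$ makes $G$ a ribbon graph. Each face of $G$ contains one vertex of $\tau$ and is bounded by an embedded cycle. If $G$ has $n$ edges, $f$ faces and first Betti number $b$, then
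\begin{equation}\label{for_euler}
b=2g+f-1,\qquad 2g\le n\le Cg .
\end{equation}

Suppose two surfaces in $X_g$ have isomorphic ribbon graphs. Corresponding triangles admit uniformly bi-Lipschitz maps that are linear on the sides. Hence the surfaces are at Teichm\"uller distance less than a universal constant $R_0$, as in \cite[Section 2]{FKM}.

A systole $\gamma$ avoids the vertices of $\tau$. By Lemma \ref{lem_sys}(2) it crosses each triangle at most once. So the edges dual to the sides it crosses form an embedded cycle $w(\gamma)\subset G$, homotopic to $\gamma$. Each lift of $w(\gamma)$ lies within $\frac1{10}$ of the corresponding lift of $\gamma$. The triangles met by $\gamma$ lie in $\Nb_1(\gamma)$, which has area at most $2s\sinh1$. Writing $|\cdot|$ for the number of edges, we get
\begin{equation}\label{for_w}
|w(\gamma)|\le C_1s
\end{equation}
for a universal $C_1\ge1$.

\subsection{Ordered systems of cycles}
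An \emph{ordered system} in a connected graph is a sequence of embedded cycles $c_1,\dots,c_m$ in which each $c_j$ has an edge lying in none of $c_1,\dots,c_{j-1}$. We call such an edge \emph{new}. The \emph{length} of the system is $\sum|c_j|$, and its \emph{defect} is $b-m$, where $b$ is the first Betti number of the graph.

\begin{lemma}\label{lem_code}
For every $A\ge1$ there is $C$ with the following property. Up to isomorphism, at most $C^n(2n)^k$ connected cubic ribbon graphs with $n$ edges carry an ordered system of length at most $An$ and defect at most $k$.
\end{lemma}

\begin{proof}
Choose a new edge $e_j$ of each $c_j$, and delete $e_m,e_{m-1},\dots,e_1$ in this order. The cycle $c_j$ is intact just before $e_j$ is deleted, so the graph stays connected. Hence some spanning tree avoids all the $e_j$. Call the other $b-m$ edges outside this tree \emph{free}.

Cut all $b$ edges outside the tree at their midpoints. This gives a plane tree with $2b$ loose ends and at most $2n$ edges. Root it, and record the following data.
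\begin{enumerate}
\item The rooted plane tree. There are at most $C^n$ choices.
\item Which ends belong to free edges, and how those ends are paired. There are at most $4^n(2n)^k$ choices.
\item For each $j$, on one end of $e_j$, the sequence of left and right turns made by $c_j$ on its way from that end to the other end of $e_j$. Reading the ends in order around the tree and inserting separators gives one word of length at most $(A+2)n$ in three letters. There are at most $C^n$ choices.
\end{enumerate}
The order of the cycles is not recorded.

These data determine the graph. First glue the free edges. Then look for a recorded sequence of turns, on an end not yet glued, that can be followed to its last turn using only edges already present. It leads to the partner of that end, and we glue the two. Every gluing made in this way is correct. The procedure does not stop early, because if $j$ is the least index with $e_j$ not yet glued, then all other edges of $c_j$ are present.
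\end{proof}

\subsection{Small regions}
A \emph{systolic graph} is a union $H\subset G$ of cycles $w(\gamma)$, possibly empty. Its \emph{regions} are the components of $S\setminus H$. Each face of $G$ lies in one region, and the faces of a region are connected to each other across edges not in $H$.

Let $K$ be a component of the preimage of $H$ in $\HH$, and let $\Lambda_K\subset\pi_1(S)$ be its stabilizer. The set $K$ is a union of lifts of cycles $w(\gamma)$, so it is unbounded. The corresponding lifts of systoles are axes of elements of $\Lambda_K$. Therefore $K$ lies in the $\frac1{10}$-neighborhood of the convex hull of the limit set of $\Lambda_K$. We denote this neighborhood, which is convex, by $Q_K$. Let $\Core(H)\subset S$ be the union of the projections of all these convex hulls.

\begin{lemma}\label{lem_core}
For $r\ge1$ we have $\Area(\Nb_r(\Core(H)))\le Ce^r|H|$.
\end{lemma}

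\begin{proof}
Let $H'$ be a component of $H$, covered by $K$. Let $Y$ be a regular neighborhood of $H'$ with its complementary disks added. Then $Y$ is $\pi_1$-injective with fundamental group $\Lambda_K$, and $|\chi(Y)|\le|H'|$.

The convex core of $\HH/\Lambda_K$ has area $2\pi|\chi(Y)|$. Its boundary geodesics are homotopic to the boundary curves of $Y$, so their total length $\lambda$ is at most twice the length of $H'$. (If $Y$ is an annulus, the core is a closed geodesic, counted twice.) The $r$-neighborhood of the core has area $2\pi|\chi(Y)|+\lambda\sinh r$. Project to $S$ and sum over the components $H'$.
\end{proof}

Put $M=8C_1$. A region is \emph{small} if its area is at most $e^{s/20}$ and its boundary contains at most $Ms$ edges.

\begin{lemma}\label{lem_small}
There are universal constants $r\ge1$ and $s_0$ such that the following holds when $s\ge s_0$. Let $H$ be a systolic graph, $\gamma$ a systole, and $x\in\gamma$ a point at distance at least $r$ from $\Core(H)$. Let $v$ be a vertex of $\tau$ within $\frac1{10}$ of $x$. Then for every systolic graph $H^*\subset H\cup w(\gamma)$, the region $U$ of $H^*$ containing $v$ is not small.
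\end{lemma}

\begin{proof}
Lift $x$ and $v$ to nearby points of $\HH$. Let $\tilde\gamma$ be the lift of $\gamma$ through $x$, and let $\tilde w$ be the corresponding lift of $w(\gamma)$. Write $\tilde H$ and $\tilde H^*$ for the full preimages of $H$ and $H^*$.

\emph{Step 1: a base point.} At a point off $\tilde\gamma$, call the direction pointing straight away from $\tilde\gamma$ \emph{outward}. At any vertex off $\tilde\gamma$, some edge of the triangulation makes an angle at most $(\pi-\alpha_0)/2$ with the outward direction. The distance to $\tilde\gamma$ is convex, so it increases along this edge, by at least $\frac1{100}\sin(\alpha_0/2)$.

Starting from $v$ and repeating this move, we reach a vertex $y$ with $d(y,\tilde\gamma)\ge1$, along a path that stays within a universal distance $C_2$ of $x$. The path does not cross $\tilde\gamma$, so it misses $\tilde w$. If $r>C_2+1$ it misses $\tilde H$. If $s_0$ is large it misses the other lifts of $w(\gamma)$, by Lemma \ref{lem_sys}(2). Hence $y$ projects into $U$. For large $s_0$, the ball $B=B(y,s/4)$ embeds in $S$ and meets no lift of $w(\gamma)$ other than $\tilde w$.

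\emph{Step 2: the view from $y$.} For every component $K$ of $\tilde H$, the convex set $Q_K$ is at distance at least $r-C_2-1$ from $y$. So it is seen from $y$ within an interval of directions of length at most $2\pi e^{-(r-C_2-1)}$. Fix $r$ so that this length is at most $\pi/(4M)$.

Let $\Theta$ be the set of directions at $y$ within angle $\pi/4$ of the outward direction. A ray making angle at most $\pi/2$ with the outward direction stays at distance at least $1$ from $\tilde\gamma$, so it misses $\tilde w$. It follows that a component $K$ seen in some direction of $\Theta$ is disjoint from $\tilde w$.

\emph{Step 3: blocked directions.} Call a direction in $\Theta$ \emph{blocked} if the segment of length $s/10$ from $y$ in that direction meets $\tilde H^*$. The first point $z$ of intersection then lies in a component $K$ of $\tilde H$, and we say that $K$ \emph{blocks}. We claim that $K\cap B$ contains at least $s$ edges projecting to the boundary of $U$.

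Let $K^*$ be the component of $\tilde H^*$ containing $z$. Follow the boundary walk of the plane graph $K^*$ from $z$, on the side from which the segment arrives. This walk projects to the boundary of $U$. Since $K\cap\tilde w=\emptyset$, the walk stays in $K$ as long as it stays in $B$.

Suppose it never leaves $B$. Then it closes up. As $K^*$ is connected and unbounded, a closed boundary walk of $K^*$ bounds a bounded face of $K^*$. This face contains $y$. So $y$ lies in the convex hull of the walk, which is contained in $Q_K$. This is impossible.

The walk therefore goes from distance at most $s/10$ from $y$ to distance $s/4$. Edges have length at most $\frac1{25}$, so the claim follows.

\emph{Step 4: conclusion.} Suppose that $U$ has at most $Ms$ boundary edges. Since $B$ embeds in $S$, at most $M$ components block. By Step 2 the blocked directions have measure at most $\pi/4$. The other directions in $\Theta$ have measure at least $\pi/4$, and their segments project into $U$. Thus
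\[
\Area(U)\ge\tfrac\pi4\big(\cosh(s/10)-1\big)>e^{s/20}
\]
when $s_0$ is large.
\end{proof}

\subsection{The covering number}\label{sub_cover}

\begin{proposition}\label{prop_system}
There are universal constants $A\ge1$ and $c>0$ such that $G$ carries an ordered system of length at most $An$ and defect at most $2g-cg/s$.
\end{proposition}

\begin{proof}
Take $r$ and $s_0$ from Lemma \ref{lem_small}. By Lemma \ref{lem_core} there is a universal $\theta>0$ such that $\Nb_{r+1}(\Core(H))$ has area less than $\frac12\Area(S)$ whenever $|H|\le C_1\theta g$. By Lemma \ref{lem_sys}(3), for every such $H$ some point of $\Gamma$ is at distance at least $r$ from $\Core(H)$. Increase $s_0$ so that $4\pi e^{-t/20}\le\theta/(4t)$ for all $t\ge s_0$.

\emph{Case 1: $s\ge s_0$.} Put $N=\lceil\theta g/s\rceil$ and $H_0=\emptyset$. For $i=1,\dots,N$, choose a systole $\gamma_i$ with a point $x_i$ at distance at least $r$ from $\Core(H_{i-1})$. Then put $w_i=w(\gamma_i)$ and $H_i=H_{i-1}\cup w_i$. The choice is possible because $|H_{i-1}|\le C_1s(N-1)\le C_1\theta g$. Let $e_i$ be an edge of $w_i$ dual to a side of a triangle containing $x_i$. It does not lie in $H_{i-1}$.

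For a face $F$ of $G$, let $t(F)$ be the least $i$ such that $F$ lies in a small region of $H_i$, and put $t(F)=N+1$ if there is none. We have $t(F)\ge1$, since $S$ contains an embedded disk of radius $s/2$ and so is not small. Lemma \ref{lem_small}, applied with $H=H_{i-1}$ and $H^*=H_j$ for $j\le i$, gives
\begin{equation}\label{for_late}
t(F)>i\quad\text{for both faces $F$ adjacent to }e_i .
\end{equation}

We build the system in stages $i=1,\dots,N+1$. At stage $i$, consider in turn each region $U$ of $H_{i-1}$ that contains a face with $t=i$. For $j<i$, the region of $H_j$ containing $U$ is not small. In particular $U$ is not small, and all its faces have $t\ge i$. Choose a tree spanning the faces of $U$, two faces being adjacent when they share an edge not in $H_{i-1}$.
\begin{itemize}
\item If $U$ has a face with $t>i$, take such a face as the root.
\item Otherwise take any face as the root, and call $U$ \emph{terminal}.
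\end{itemize}
List the boundary cycles of the non-root faces of $U$ with $t=i$, in order of decreasing distance from the root. When all these regions have been treated, and if $i\le N$, append $w_i$ to the list.

The list is an ordered system. Indeed, the edge between a face listed at stage $i$ and its parent is not in $w_1\cup\dots\cup w_{i-1}$. The only other face containing this edge is the parent, which is listed later or never. So this edge is new. The edge $e_i$ is new for $w_i$ by (\ref{for_late}).

Exactly one face of each terminal region is left out. If there are $q$ terminal regions, the system has $N+f-q$ cycles. By (\ref{for_euler}) its defect is $2g-1-N+q$.

A terminal region of stage $i$ consists of faces with $t=i$, so the terminal regions are pairwise disjoint. None is small. The number with area more than $e^{s/20}$ is at most $4\pi ge^{-s/20}\le N/4$. Each edge of $H_N$ borders at most two of them, so the number with more than $Ms$ boundary edges is at most
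\[
\frac{2|H_N|}{Ms}\le\frac{2C_1sN}{8C_1s}=\frac N4 .
\]
Hence $q\le N/2$, and the defect is at most $2g-\theta g/(2s)$. The length is at most $2n+C_1sN\le2n+C_1(\theta g+s)$. This is at most $An$ by (\ref{for_euler}) and Lemma \ref{lem_sys}(1).

\emph{Case 2: $s<s_0$.} Take a maximal set of points $x_1,\dots,x_N\in\Gamma$ at pairwise distances more than $2s_0+1$. The balls of radius $2s_0+2$ about them cover $\Nb_1(\Gamma)$, so $N\ge cg$ by Lemma \ref{lem_sys}(3).

Let $\gamma_i$ be a systole through $x_i$, and let $\gamma_i'$ be a systole crossing it once. The cycles $w_i=w(\gamma_i)$ are pairwise disjoint. The mod $2$ intersection number of $\gamma_j'$ with $w_i$ is $1$ if $i=j$ and $0$ otherwise. So the $w_i$ are independent in mod $2$ homology, and their union has a single region.

List $w_1,\dots,w_N$, followed by the non-root faces of a spanning tree of this region, in order of decreasing distance from the root. This is an ordered system of length at most $3n$ and defect $2g-N\le2g-cg/s$.
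\end{proof}

\begin{theorem}\label{thm_cover}
There are $c,C,R_0>0$ such that for all $g\ge2$ and $\ell\ge1$, the set $X_g^{\le\ell}$ is covered by at most $C^gg^{2g-cg/\ell}$ Teichm\"uller balls of radius $R_0$.
\end{theorem}

\begin{proof}
We may take $c\le1$ in Proposition \ref{prop_system}. Apply Lemma \ref{lem_code} with $k=2g-cg/\ell$ and sum over $n\le Cg$. It shows that the surfaces in $X_g^{\le\ell}$ give at most $C^gg^{k}$ ribbon graphs. Surfaces with the same graph are at distance less than $R_0$.
\end{proof}

\subsection{Volume of neighborhoods}
The covering argument in the next lemma follows \cite{FKM}. We include it because we need constants that do not depend on the center.

\begin{lemma}\label{lem_ball}
A Teichm\"uller ball of radius $R\ge1$ in $\T_g$ has Weil-Petersson volume at most $e^{CRg}$.
\end{lemma}

\begin{proof}
Use the Bers embedding based at a point $S$. Let $\|\cdot\|$ be the norm and $\mathbb B$ its open unit ball. For $p\in\mathbb B$ we have $p+\mathbb B\subset\T_g\subset p+7\mathbb B$. The Kobayashi norm decreases when the domain grows, so
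\[
\tfrac17\|v\|\le\|v\|_\T\le\|v\|\qquad\text{at every point of }\mathbb B .
\]
Thus $\mathbb B$ contains the open Teichm\"uller ball of radius $\frac17$ about $S$, and $d_\T(p,p')\le\|p-p'\|$ on $\mathbb B$.

A maximal $\frac1{14}$-separated subset of $\mathbb B$ has at most $29^{6g}$ points. So every Teichm\"uller ball of radius $\frac17$ is covered by $29^{6g}$ balls of radius $\frac1{14}$. Since $d_\T$ is a geodesic metric, induction shows that a ball of radius $R$ is covered by $e^{CRg}$ balls of radius $\frac1{14}$.

It remains to show that $\mathbb B$ has volume at most $C^g$. Normalize Lebesgue measure so that $\mathbb B$ has measure $1$. At $p\in\mathbb B$, the density of the Weil-Petersson volume is the volume of $\{\|v\|<1\}$ in the Euclidean space $T_p\T_g$. By (\ref{for_linch}) this set lies in a Euclidean ball of radius $C\sqrt g$. That ball has volume $(\pi C^2g)^{3g-3}/(3g-3)!$, which is at most exponential in $g$.
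\end{proof}

\begin{cor}\label{cor_volume}
There are $c_0,C_0>0$ such that for all $g\ge2$ and $\ell,R\ge1$,
\[
P_{WP}\big(S\mid d_\T(S,X_g^{\le\ell})\le R\big)\le\exp\Big(C_0Rg-c_0\,\frac{g\log g}{\ell}\Big).
\]
\end{cor}

\begin{proof}
Enlarge the balls of Theorem \ref{thm_cover} to radius $R_0+R+1$. Bound their volumes by Lemma \ref{lem_ball} and divide by $V_g\ge C^{-g}g^{2g}$.
\end{proof}

\section{The surface $S_g$}\label{sec_hole}

We find $S_g$ among the surfaces in which a short curve cuts off a piece of moderate genus.

\subsection{Surfaces with a bottleneck}
For $2\le m<g/2$, an \emph{$m$-bottleneck} is a separating simple closed geodesic, with length in $[1,\frac32]$, that bounds a subsurface of genus $m$.

\begin{lemma}\label{lem_many}
There are $\varepsilon_0,C>0$ such that for all $2\le m<g/2$,
\[
P_{WP}\big(S\in\M_g^{\ge\varepsilon_0}\mid S\text{ has an $m$-bottleneck}\big)\ge C^{-g}.
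\]
Here the left side is the probability that $S$ is $\varepsilon_0$-thick and has an $m$-bottleneck.
\end{lemma}

\begin{proof}
Let $Z(S)$ be the number of $m$-bottlenecks, and put $V=V_{m,1}V_{g-m,1}$. By (\ref{for_mirz}), $\int Z\,dS\ge cV$. By the collar lemma, primitive closed geodesics of length at most $\frac32$ are simple and pairwise disjoint. In particular $Z\le3g-3$.

For $\varepsilon\le\frac12$, count the pairs $(\delta,\alpha)$ where $\delta$ is an $m$-bottleneck and $\alpha$ is a simple closed geodesic shorter than $\varepsilon$. The curve $\alpha$ lies in one side of $\delta$, of genus $h\in\{m,g-m\}$. By (\ref{for_W}),
\[
V_{h-1,3}+\sum_{j=1}^{h-1}V_{j,1}V_{h-j,2}\le CV_{h,1}.
\]
So by (\ref{for_mirz}) the number of pairs has integral at most $C\varepsilon^2V$. This also bounds the integral of $Z$ over $\{\sys<\varepsilon\}$.

For a small universal $\varepsilon_0$, the integral of $Z$ over $\M_g^{\ge\varepsilon_0}$ is therefore at least $cV/2$. The required probability is at least $cV/(6gV_g)$. By (\ref{for_W}), $V/V_g\ge c\,g^{-2}\binom{2g-4}{2m-2}^{-1}\ge C^{-g}$.
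\end{proof}

The next lemma is a version, for a subsurface with short boundary, of the usual logarithmic bound on the systole.

\begin{lemma}\label{lem_neck}
Suppose that a simple closed geodesic of length $\lambda\le2\sqrt m$ bounds a subsurface $Y$ of genus $m$ in a closed hyperbolic surface $S'$. Then $\sys(S')\le2\log(8m)$.
\end{lemma}

\begin{proof}
Suppose not, and put $\rho=\arccosh(4m-1)<\log(8m)$. Every ball of radius $\rho$ is embedded and has area $2\pi(4m-2)=2\Area(Y)$. So at each point of $Y$, at least half of the geodesic segments of length $\rho$ leave $Y$.

Give the unit tangent bundle the Liouville measure, area times angle. The vectors over $Y$ whose geodesics reach $\partial Y$ within time $\rho$ then have measure at least $\pi\Area(Y)$. These vectors are obtained by flowing backward, for time at most $\rho$, from the outward vectors along $\partial Y$. The flow preserves the measure, so they have measure at most $\rho\lambda\int_{-\pi/2}^{\pi/2}\cos\varphi\,d\varphi=2\rho\lambda$. Hence $2\pi^2(2m-1)\le4\sqrt m\log(8m)$, which is false for every $m\ge1$.
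\end{proof}

\subsection{Distance between $S_g$ and $X_g$}

\begin{theorem}\label{thm_hole}
There are $\varepsilon_0,a>0$ such that for every large $g$ there is a surface $S_g\in\M_g^{\ge\varepsilon_0}$ with
\[
d_\T(S_g,X_g)\ge a\sqrt{\log g}.
\]
\end{theorem}

\begin{proof}
Choose $a>0$ with $C_0a-c_0/(9a)\le-1$. Put $R=a\sqrt{\log g}$ and $m=\lceil e^{4R}\rceil$. For large $g$ we have $R\ge1$, $2\le m<g/2$ and $2\log(8m)\le9R$.

Suppose $S$ has an $m$-bottleneck and $d_\T(S,S')<R$ for some $S'\in X_g$. By (\ref{for_wolpert}) the bottleneck has length at most $\frac32e^{2R}\le2\sqrt m$ on $S'$. So $S'\in X_g^{\le9R}$ by Lemma \ref{lem_neck}. By Corollary \ref{cor_volume}, the set of such $S$ has probability at most
\[
\exp\Big(C_0Rg-c_0\frac{g\log g}{9R}\Big)\le\exp\big(-g\sqrt{\log g}\big).
\]
For large $g$ this is less than the lower bound in Lemma \ref{lem_many}. So some surface $S_g\in\M_g^{\ge\varepsilon_0}$ with an $m$-bottleneck is at distance at least $R$ from $X_g$.
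\end{proof}

\section{Sparseness of $X_g$}\label{sec_random}

\subsection{The systole of a random surface}

\begin{theorem}[{\cite[Theorem 2.8]{MP}}]\label{thm_mp}
There are $A,B>0$ such that $P_{WP}(\sys>c_g)<Bc_ge^{-c_g}$ for every sequence of positive numbers $c_g<A\log g$.
\end{theorem}

We only use the consequence that $P_{WP}(\sys>c_g)\to0$ whenever $c_g\to\infty$.

\subsection{Teichm\"uller distance to $X_g$}

\begin{theorem}\label{thm_random}
For every function $\omega(g)\to\infty$,
\[
P_{WP}\Big(S\ \Big|\ d_\T(S,X_g)<\tfrac12\log\log g-\tfrac12\log\log\log g-\omega(g)\Big)\to0
\]
as $g\to\infty$.
\end{theorem}

\begin{proof}
Put $\beta=c_0/(C_0+1)$ and $\ell=\beta\log g/\log\log g$. Apply Corollary \ref{cor_volume} with $R=\log\log g$. Outside a set of probability at most $e^{-g\log\log g}$, we have
\[
d_\T(S,X_g^{\le\ell})>\log\log g .
\]
If $S'\in X_g$ has systole more than $\ell$, then (\ref{for_wolpert}) gives $d_\T(S,S')\ge\frac12\log(\ell/\sys(S))$. So outside the same set,
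\[
d_\T(S,X_g)\ge\min\Big\{\log\log g,\ \frac12\log\frac{\beta\log g}{\sys(S)\log\log g}\Big\}.
\]
By Theorem \ref{thm_mp}, $\sys(S)\le\beta e^{2\omega(g)}$ with probability tending to $1$. The theorem follows.
\end{proof}

For fixed $\varepsilon>0$, the probability of $\M_g^{\ge\varepsilon}$ has a positive limit \cite[Theorem 4.1]{MP}. This gives the following.

\begin{cor}
For all $\kappa<\frac12$ and $\varepsilon>0$, the proportion of the volume of $\M_g^{\ge\varepsilon}$ lying within Teichm\"uller distance $\kappa\log\log g$ of $X_g$ tends to $0$.
\end{cor}

\section{The Weil-Petersson distance version of Theorem \ref{thm_random}}\label{sec_wp}

\subsection{Distortion along a Weil-Petersson geodesic}

\begin{lemma}\label{lem_distort}
Let $S,S'\in\T_g$, let $d=d_{wp}(S,S')$, and let $0<\eta\le\frac12$. There is a diffeomorphism $\phi:S\to S'$ such that the set
\[
Z=\big\{z\in S\ \big|\ \inj_S(z)\ge\tfrac12,\ \|D\phi_z\|>e^\eta\big\}
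\]
is covered by at most $Cd^2/\eta^2$ balls of radius $1$.
\end{lemma}

\begin{proof}
Join $S$ to $S'$ by a unit speed Weil-Petersson geodesic \cite{Wol87}. Lift it to a horizontal path of hyperbolic metrics $h_t$, $0\le t\le d$, on a fixed surface; see \cite{Tro,Wu22}. This means that $\dot h_t$ is the real part of a holomorphic quadratic differential for $h_t$. Its pointwise norm $u_t=|\dot h_t|_{h_t}$ satisfies $\|u_t\|_{L^2}\le C$. Since $\dot h_t$ is trace free, all the metrics have the same area form $dA$.

Let $\phi$ be the identity map. For a nonzero tangent vector $v$ at $z$,
\begin{equation}\label{for_rate}
\Big|\frac{d}{dt}\log|v|_{h_t}\Big|\le u_t(z).
\end{equation}
Write $B_t$ for balls in the metric $h_t$, and define
\[
E_t(x)=\Big(\int_{B_t(x,1)}u_t^2\,dA\Big)^{1/2},\qquad D(x)=\int_0^dE_t(x)\,dt .
\]
Unit balls have bounded area, so Fubini's theorem gives $\|E_t\|_{L^2(dA)}\le C$. By Minkowski's inequality,
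\begin{equation}\label{for_D}
\|D\|_{L^2(dA)}\le Cd .
\end{equation}

We claim that there is a universal $c_1>0$ with the following property. If $\inj_{h_0}(x)>\frac14$ and $D(x)\le c_1\eta$, then $\|D\phi\|\le e^\eta$ on the closed disk $\Delta=\overline{B_0(x,\frac14)}$.

Suppose that for all $t\le T$ the norms defined by $h_t$ and $h_0$ differ by a factor at most $2$ on $\Delta$. For such $t$, every point of $\Delta$ is within $h_t$-distance $\frac12$ of $x$. An essential loop at $x$ must leave $\Delta$, so $\inj_{h_t}(x)\ge\frac18$. On a hyperbolic surface the function $\log\sinh\inj$ is $1$-Lipschitz. Hence $\inj_{h_t}>\frac1{20}$ on $\Delta$.

The mean value inequality for holomorphic functions, on embedded disks of radius $\frac1{20}$, now gives $u_t\le C_3E_t(x)$ on $\Delta$, with $C_3$ universal. Take $c_1=1/C_3$. By (\ref{for_rate}), the norms differ by a factor at most $e^{C_3D(x)}\le e^\eta<2$ on $\Delta$ for $t\le T$. By continuity this remains true up to $T=d$, which proves the claim.

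If $z\in Z$, the claim shows that $D>c_1\eta$ on the whole embedded disk $B_0(z,\frac18)$. By (\ref{for_D}), a $\frac14$-separated subset of $Z$ has at most $Cd^2/\eta^2$ points. The unit balls about a maximal such subset cover $Z$.
\end{proof}

\subsection{Short geodesics on a random surface}
Put
\[
L=\tfrac23\log g+2\log\log g .
\]
The next lemma uses the second moment method as in \cite{MP}, and a count of pairs of pants as in \cite{MT,NWX}. Counting only geodesics with wide collars avoids any estimate for intersecting pairs.

\begin{lemma}\label{lem_short}
There is $c_2>0$ such that, with probability tending to $1$, the surface $S\in\M_g$ has both of the following properties.
\begin{enumerate}
\item[(a)] It has at least $c_2g^{2/3}\log g$ closed geodesics of length at most $L$, at pairwise distances more than $2$, along which the injectivity radius is at least $\frac12$.
\item[(b)] It has at most $g^{0.9}$ simple closed geodesics of length at most $0.8\log g$.
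\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{for_mirz}), (\ref{for_sinh}) and (\ref{for_W}), the expected number of simple closed geodesics of length at most $T$ is at most $Ce^T$. Markov's inequality gives (b).

For (a), call a nonseparating simple closed geodesic a \emph{candidate} if its length is in $[L-1,L]$. Put
\[
\lambda=\int_{L-1}^L\frac{2\sinh^2(x/2)}{x}\,dx,
\]
which is comparable to $e^L/L$, and hence to $g^{2/3}\log g$. By (\ref{for_mirz}) and (\ref{for_sinh}), the expected number of candidates is $(1+o(1))\lambda$. The expected number of ordered pairs of disjoint candidates is at most $(1+o(1))\lambda^2$. Indeed, pairs with connected complement contribute at most $\lambda^2V_{g-2,4}/V_g$, and the others contribute $O(\lambda^2/g)$ by (\ref{for_W}).

Call a candidate $\gamma$ \emph{wide} if $\Nb_{L/2+2}(\gamma)$ is an embedded collar. If $\gamma$ is not wide, there is a simple geodesic arc of length at most $L+4$ that meets $\gamma$ exactly at its two ends, orthogonally. In the surface cut along $\gamma$, this arc determines a pair of pants with geodesic boundary. One of its cuffs is $\gamma$, and there are two possibilities.
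\begin{itemize}
\item A second cuff is also $\gamma$, and the third has length at most $4L+8$.
\item The three cuffs are distinct, of total length at most $4L+8$.
\end{itemize}
In both cases the rest of the surface has Euler characteristic $3-2g$ and total boundary length at most $4L+8$. It has at most two components, since $\gamma$ is nonseparating. By (\ref{for_mirz}) and (\ref{for_W}), the expected number of candidates that are not wide is at most
\[
CL^6e^{2L}\,\frac{W_{2g-3}}{W_{2g-2}}\le\frac{CL^6e^{2L}}{g}=o(\lambda).
\]

Let $\gamma$ be wide. A closed geodesic of length at most $L$ that comes within distance $2$ of $\gamma$ lies in the collar, so it has the same image as $\gamma$. Hence distinct wide candidates are at distance more than $2$, and in particular are disjoint. For large $g$ the collar also shows that the injectivity radius along $\gamma$ is at least $\frac12$.

The number $Y$ of wide candidates thus satisfies $\mathbb E[Y]=(1+o(1))\lambda$ and $\mathbb E[Y(Y-1)]\le(1+o(1))\lambda^2$. By Chebyshev's inequality, $Y\ge\lambda/2$ with probability tending to $1$.
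\end{proof}

\subsection{Weil-Petersson distance to $X_g$}

\begin{theorem}\label{thm_wp}
There is $a>0$ such that
\[
P_{WP}\Big(S\ \Big|\ d_{wp}(S,X_g)<a\,\frac{g^{1/3}}{\sqrt{\log g}}\Big)\to0
\]
as $g\to\infty$.
\end{theorem}

\begin{proof}
Let $S$ satisfy (a) and (b) of Lemma \ref{lem_short}. Suppose that some $S'\in X_g$ is at distance $d$ from $S$, where $d^2<a^2g^{2/3}/\log g$. Lift both surfaces to $\T_g$ at distance $d$, and put $s=\sys(S')$. We derive a contradiction when $a$ is small and $g$ is large.

First apply Lemma \ref{lem_distort} from $S$ to $S'$ with $\eta=1/L$. The number of balls is at most $Cd^2L^2\le Ca^2g^{2/3}\log g$. Each ball meets at most one of the geodesics in (a). If $a$ is small, one of these geodesics misses all the balls. Its image in $S'$ is an essential curve, so
\begin{equation}\label{for_s}
s\le e^{1/L}L\le L+2 .
\end{equation}

Next apply Lemma \ref{lem_distort} from $S'$ to $S$ with $\eta=\frac1{10}$. This gives at most $Cd^2$ unit balls in $S'$. The injectivity radius of $S'$ exceeds $\frac12$ everywhere, by Lemma \ref{lem_sys}(1). So a systole of $S'$ that misses the balls is sent to a simple closed curve of length at most
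\[
e^{1/10}(L+2)\le0.8\log g .
\]
Distinct systoles give distinct isotopy classes. By (b), at most $g^{0.9}$ systoles miss the balls. The $1$-neighborhood of each has area at most $2s\sinh1$.

Every other systole lies within $s/2+1$ of the center of one of the balls. Let $\Gamma$ be the union of all the systoles of $S'$. By (\ref{for_s}) and the equality $e^{L/2}=g^{1/3}\log g$,
\[
\Area(\Nb_1(\Gamma))\le Cd^2e^{s/2}+Cg^{0.9}s\le Ca^2g+o(g).
\]
For small $a$ and large $g$ this is less than $2\pi(g-1)$, contradicting Lemma \ref{lem_sys}(3). Since (a) and (b) hold with probability tending to $1$, the theorem follows.
\end{proof}

\end{document}
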